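\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\begin{document}

\title[Automorphisms with $p$ fixed points]{Variants of the McKay--Kiming theorem for automorphisms of unbounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKay and Kiming showed that if a finite $p$-group $P$ has a $p$-automorphism $\varphi$ with exactly $p$ fixed points, then $P$ has a subgroup of class at most $2$ whose index is bounded in terms of $p$ and the order of $\varphi$. We determine what becomes of this theorem when the order of $\varphi$ is unrestricted.

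If $P$ is powerful, we prove that $P^{p^5}$ has class at most $2$ and that $P$ has class at most $17$. For general $P$, we prove that the order of $\varphi$ may be replaced by the number of generators of $P$. Direct powers show that this last parameter cannot be omitted.

The second result extends to arbitrary uniserial actions. It follows that a pro-$p$ group in which almost all lower central factors have order $p$ is abelian-by-nilpotent, whether or not it has finite coclass. The analogous statement for graded Lie algebras is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite $p$-group and let $\varphi$ be a $p$-automorphism of $P$, that is, an automorphism of $p$-power order. By work of Alperin \cite{Al} and Shalev \cite{Sh1}, the derived length of $P$ is bounded in terms of $|C_P(\varphi)|$ and $|\varphi|$. This was refined by Khukhro \cite{Kh} and Jaikin-Zapirain \cite{JZ1}, and it is shown in \cite{JZ2} that $|\varphi|$ may be replaced by the rank of $P$ (the least $r$ such that every subgroup is $r$-generated).

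The extreme case $|C_P(\varphi)|=p$ contains the theory of groups of maximal class. Here $P$ has a subgroup of class at most $2$ whose index is bounded in terms of $p$ and $|\varphi|$. This is due to Shepherd \cite{She} and Leedham-Green and McKay \cite{LM1} when $|\varphi|=p$, and to McKay \cite{McK} and Kiming \cite{Ki} in general.

All of these bounds involve the order of $\varphi$ or the rank of $P$, and it is natural to ask whether they need to. The difficulty is that $\varphi-1$ induces a derivation of an associated Lie algebra, and in characteristic $p$ there are simple Lie algebras with non-singular derivations \cite{BKK}. Shalev \cite{Sh2} used such algebras to construct non-solvable graded Lie algebras of maximal class. Once $|\varphi|$ is unrestricted, one must show in some new way that they do not come from groups.

We settle this question for the theorem of McKay and Kiming. For powerful groups, no parameter is needed at all.

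\begin{theorem}\label{powerful}
Let $P$ be a powerful finite $p$-group which has a $p$-automorphism with exactly $p$ fixed points. Then $P^{p^5}$ has class at most $2$, and $P$ has class at most $17$.
\end{theorem}

We have not tried to optimize the constants. For arbitrary $p$-groups we prove:

\begin{theorem}\label{generators}
Let $P$ be a $d$-generated finite $p$-group which has a $p$-automorphism with exactly $p$ fixed points. Then $P$ has a normal subgroup of class at most $2$ whose index is bounded in terms of $p$ and $d$.
\end{theorem}

Such an automorphism $\varphi$ has a single Jordan block on $P/\Phi(P)$, so $P$ is generated by at most $|\varphi|$ elements. Hence Theorem \ref{generators} contains the theorem of McKay and Kiming. It also shows that the number of generators of $P$ bounds its rank, for given $p$. The proof uses a compactness argument and gives no explicit bound for the index.

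The dependence on $d$ is unavoidable, even if $2$ is replaced by a larger constant. For let $E$ be a $p$-group of maximal class and order $p^{c+2}$, where $c\geq 3$, with an abelian maximal subgroup $A$. Let $P_0$ be another maximal subgroup. Then $P_0$ has class $c$, and an element of $E\setminus(A\cup P_0)$ induces an automorphism $\sigma$ of $P_0$ with $p$ fixed points. If $q$ is a power of $p$, then
$$(x_1,\ldots,x_q)\mapsto(x_2,\ldots,x_q,x_1^{\sigma})$$
is a $p$-automorphism with $p$ fixed points of the direct product of $q$ copies of $P_0$. Every subgroup of class less than $c$ in this product has index at least $p^q$.

Theorems \ref{powerful} and \ref{generators} do not depend on the coclass theorems. With the help of the solvability of pro-$p$ groups of finite coclass \cite{Do,LG,SZ}, we can replace $\langle\varphi\rangle$ by any $p$-group acting uniserially (the definition is recalled in section \ref{prelim}).

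\begin{theorem}\label{uniserial}
Let $P$ be a $d$-generated finite $p$-group on which a finite $p$-group $H$ acts uniserially. Then $P$ has an $H$-invariant normal subgroup of class at most $2$ whose index is bounded in terms of $p$ and $d$.
\end{theorem}

In turn, this frees the solvability theorem from any condition on the first few lower central factors, which may now be infinite.

\begin{theorem}\label{width}
Let $G$ be a pro-$p$ group with $[\gamma_i(G):\gamma_{i+1}(G)]\leq p$ for all sufficiently large $i$. Then $\gamma_j(G)$ is abelian for some $j$.
\end{theorem}

The group $\F_p[[T]]\rtimes\Z_p$, with a generator of $\Z_p$ acting as $1+T$, satisfies the hypothesis but is not $p$-adic analytic. Shalev's examples show that Theorem \ref{width} fails for graded Lie algebras.

Two further questions remain. We do not know whether the derived length of $P$ in Theorem \ref{generators} is bounded in terms of $p$ alone, and we prove nothing about automorphisms with more than $p$ fixed points.

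Section \ref{prelim} collects the facts we need about uniserial actions. In section \ref{truncated} we prove a result on Lie algebras over truncated polynomial rings, and in section \ref{powerfulcase} we deduce Theorem \ref{powerful} from it. Theorem \ref{generators} needs a second result on Lie algebras and is proved in section \ref{generalcase}. Section \ref{last} contains the proofs of Theorems \ref{uniserial} and \ref{width}.

\section{Some preliminary results}\label{prelim}

We write $X^{n}$ for the subgroup generated by the $n$th powers in a group $X$. Subgroups of pro-$p$ groups are understood to be closed. The Hall--Petrescu formula gives
\begin{align}
(xy)^p&\equiv x^py^p \pmod{(J')^p\gamma_p(J)}, &&\text{where } J=\langle x,y\rangle,\label{HP1}\\
[x^p,y]&\equiv[x,y]^p \pmod{(J')^p\gamma_p(J)}, &&\text{where } J=\langle x,[x,y]\rangle.\label{HP2}
\end{align}

The first lemma may be found in Chapters II and V of \cite{Ja}.

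\begin{lemma}\label{jac}
The following hold over a field of characteristic $p$.

\noindent i) In an associative algebra, $(X+Y)^p-X^p-Y^p$ is a linear combination of Lie monomials of length $p$ in $X$ and $Y$.

\noindent ii) If $\delta$ is a derivation of a Lie algebra, then so is $\delta^p$, and
$[\delta,(\ad y)^p]=\ad\big((\ad y)^{p-1}\delta y\big)$ for every element $y$.

\noindent iii) A finite-dimensional Lie algebra is nilpotent if it is spanned by a set of ad-nilpotent elements which is closed under the Lie product.
\end{lemma}

The next lemma is due to Lubotzky and Mann \cite{LuM}, apart from the last assertion, which is from \cite{Sh1}.

\begin{lemma}\label{pow}
Let $P$ be a powerful finite $p$-group. Then $[P^p:P^{p^2}]\leq[P:P^p]$. If $M$ and $N$ are terms of the lower central series of $P$, then
$$[N,P]\leq N^p,\qquad (N^{p^i})^p=N^{p^{i+1}},\qquad [M^{p^i},N^{p^j}]=[M,N]^{p^{i+j}}.$$
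\end{lemma}

Now let a pro-$p$ group $H$ act continuously on a pro-$p$ group $P$; either may be finite. Put $\Gamma=P\rtimes H$, $P_1=P$ and $P_{i+1}=[P_i,\Gamma]$. The action is \emph{uniserial} if $[P_i:P_{i+1}]\leq p$ for all $i$. In that case every non-trivial $\Gamma$-invariant subgroup $N$ of $P$ is one of the $P_i$. Indeed, $P_i=NP_{i+1}$ for some $i$, and then $P_i=NP_j$ for all $j>i$. By the three subgroups lemma, $[P_i,P_j]\leq P_{i+j}$.

\begin{lemma}\label{cyclic}
Let $\varphi$ be a $p$-automorphism of a finite $p$-group $P$ with exactly $p$ fixed points. Then $\langle\varphi\rangle$ acts uniserially, and $x\mapsto[x,\varphi]$ maps $P_i/P_{i+1}$ onto $P_{i+1}/P_{i+2}$ for each $i$.
\end{lemma}

\begin{proof}
Let $P=N_1>N_2>\cdots$ be part of a chief series of $\Gamma$. The number of fixed points of an automorphism does not increase on passing to a quotient, so $\varphi$ acts non-trivially on each section $N_i/N_{i+2}$ of order $p^2$. Downward induction gives $[N_i,\Gamma]=N_{i+1}$, and both assertions follow.
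\end{proof}

For the rest of this section the action is uniserial and $P$ is non-abelian. Following Blackburn \cite{Bl}, let $\ell\geq0$ be the largest integer with $[P_i,P_j]\leq P_{i+j+\ell}$ for all $i,j$. We renumber the series by setting
$$a=\ell+1,\qquad G_v=P_{v-\ell}\quad(v\geq a).$$
Thus $P=G_a$ and $[G_v,G_w]\leq G_{v+w}$, while $[G_v,G_w]\not\leq G_{v+w+1}$ for some $v,w$. As $G_v/G_{v+1}$ is cyclic, we have $G_v'\leq G_{2v+1}$ and $\gamma_p(G_v)\leq G_{pv+1}$.

\begin{lemma}\label{powers}
Suppose that $G_w^p=G_{w+e}\neq1$ with $e<(p-1)w$. Then $G_v^p=G_{v+e}$ for all $v\geq w$, and $x\mapsto x^p$ induces a homomorphism of $G_v/G_{v+1}$ onto $G_{v+e}/G_{v+e+1}$.
\end{lemma}

\begin{proof}
Put $K_v=G_{2v+1}^pG_{pv+1}$. By \eqref{HP1}, the map $x\mapsto x^pK_v$ is a $\Gamma$-equivariant homomorphism on $G_v$. Since $G_{v+1}=[G_v,\Gamma]$, we obtain
\begin{equation}\label{step}
G_{v+1}^pK_v=[G_v^p,\Gamma]K_v.
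\end{equation}
Let $v$ be maximal with $G_v^p=G_{w+e}$. If $v>w$, then $K_{v-1}\leq G_{w+e+1}$, and \eqref{step} for $v-1$ gives $G_v^p\leq G_{w+e+1}$, a contradiction. So $G_{w+1}^p\leq G_{w+e+1}$ and $K_w\leq G_{w+e+1}$, which gives the last assertion for $w$.

Now \eqref{step} reads $G_{w+1}^pG_{pw+1}=G_{w+e+1}$. As $pw+1>w+e+1$, we have $G_{w+1}^p=G_{w+e+1}$. If this group is trivial we are done. Otherwise the hypothesis holds for $w+1$, and we continue by induction.
\end{proof}

We say that $P$ \emph{has period $e$} if the hypothesis of Lemma \ref{powers} holds with $w=a$.

\begin{lemma}\label{sub}
If $P_i$ is non-abelian and $P_i^p\not\leq P_{pi}$, then $P_i$, with the action of $\Gamma$, has period $e$ for some $e<(p-1)i$.
\end{lemma}

\begin{proof}
We have $P_i^p=P_{i+e}\neq1$ with $e<(p-1)i$. Since $[P_{i-1+s},P_{i-1+t}]\leq P_{2i-2+s+t}$, the integer $a$ attached to $P_i$ is at least $i$.
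\end{proof}

\section{Lie algebras over truncated polynomial rings}\label{truncated}

In this section $\F$ is the algebraic closure of $\F_p$, $e$ is a positive integer and $\Lambda=\F[u]/(u^e)$. The following result is the main step towards Theorem \ref{powerful}. Its conclusion would be false if we assumed only that $D$ is a non-singular derivation of $S$; the point is that $1+uD$ is an automorphism of $\fs$. The use of $p$th powers of eigenvectors goes back to Jacobson \cite{Ja0}.

\begin{thm}\label{lie}
Let $\fs$ be a Lie algebra over $\Lambda$ which is free as a $\Lambda$-module and is graded by $\Z/e\Z$, with $u$ of degree $-1$. Suppose that each of the $e$ homogeneous components of $S=\fs/u\fs$ has dimension $1$. Let $D$ be a bijective $\Lambda$-linear map of degree $1$ on $\fs$ such that
\begin{equation}\label{leibniz}
D[x,y]=[Dx,y]+[x,Dy]+u[Dx,Dy].
\end{equation}
Then $S$ is abelian.
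\end{thm}

\begin{proof}
Suppose not. As $D$ induces a derivation of $S$, the subspace $[S,S]$ is graded and $D$-invariant, so $S$ is perfect.

Write $e=e'n$, where $n$ is a power of $p$ and $p\nmid e'$, and let $\mu$ be the group of $e'$th roots of unity. On $S$, the map $D^e$ is a non-zero scalar $c$, and $D$ has characteristic polynomial $X^e-c$. Its eigenvalues therefore form a coset $W$ of $\mu$. Let
$$\fs=\bigoplus_{\alpha\in W}\fs_\alpha,\qquad S=\bigoplus_{\alpha\in W}S_\alpha$$
be the decompositions into generalized eigenspaces. Each $\fs_\alpha$ is free of rank $n$. By \eqref{leibniz} and the nilpotence of $u$, we have $[\fs_\alpha,\fs_\beta]\subseteq\fs_{\alpha+\beta}$, where $\fs_\gamma=0$ for $\gamma\notin W$. In particular $\fs_0=0$.

The $\fs_\alpha$ are also the generalized eigenspaces of $D^n$, so they are graded by $\Z/n\Z$. The $n$ components of $S_\alpha$ have dimension $1$ and are permuted cyclically by $D$. When we speak of gradings on these spaces or their endomorphisms, we mean gradings by $\Z/n\Z$.

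For $x\in\fs_\alpha$, put $F(x)=(\ad x)^p$. This derivation preserves every $\fs_\beta$. Since $\fs_0=0$, parts i) and ii) of Lemma \ref{jac} show that $F$ is additive on each $\fs_\alpha$, that all the operators $F(x)$ commute with one another, and that they commute with $D$ on $S$. Also $\varphi=1+uD$ is an automorphism of $\fs$ of degree $0$. So if we define $\theta(y)=\varphi y\varphi^{-1}-y$ for operators $y$, then
\begin{equation}\label{theta}
\theta(F(x))=F(\varphi x)-F(x)=u^pF(Dx).
\end{equation}

Write $\alpha\to\beta$ if $F(x)$ is non-zero on $S_\beta$ for some $x\in\fs_\alpha$. By Lemma \ref{jac} iii), there is such a pair. We may take $x$ homogeneous. The kernel of $F(x)$ on $S_\beta$ is then graded and $D$-invariant, so it is zero. Hence $\ad x$ maps $S_{\beta+i\alpha}$ bijectively onto $S_{\beta+(i+1)\alpha}$, and $\alpha\to\beta+i\alpha$, for all $i\in\F_p$.

For $\zeta\in\mu$, multiplication by $\zeta^j$ in degree $j\in\Z/e\Z$ is an automorphism of $S$ which conjugates $D$ to $\zeta D$. So the relation $\alpha\to\beta$ depends only on $\alpha/\beta$. Keeping $\beta$ fixed, we see that the set
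$$A=\{\gamma\in W:\gamma\to\beta\}$$
contains the elements $\alpha\beta/(\beta+i\alpha)$. Thus $|A|\geq p$.

Moreover $\xi=\beta/\alpha$ satisfies $\xi+\F_p\subseteq\mu$, so $\xi\notin\F_p$. The group $\mu$ contains the $p+1$ affine $\F_p$-lines $\xi+\F_p$ and $(\xi+j)(\xi+\F_p)$, for $j\in\F_p$. These have distinct directions, so
$$e'\geq p+(p-1)+\cdots+1.$$
Since $p\nmid e'$, either $e'\geq2p+1$, or else $p=2$ and $e'=3$. In both cases $e>pn$.

Set $V=\fs_\beta$, and let $\cA\subseteq\End_\Lambda(V)$ be the $\Lambda$-span of the identity and the operators $F(x)|_V$, for $x\in\fs_\gamma$ and $\gamma\in A$. Then $\cA$ is graded and $\theta$-invariant, and its elements commute. Let $\overline{\cA}$ be its image modulo $u^{pn+1}\End_\Lambda(V)$. \emph{We claim that $\overline{\cA}$ is generated as a $\Lambda$-module by at most $n$ elements.}

Suppose first that $e'\geq2p+1$. Let $Y\subseteq\End(S_\beta)$ consist of the reductions $\bar y$ modulo $u$ of those $y\in\End_\Lambda(V)$ with $u^{pn}y\in\cA$. This is a graded subspace, isomorphic to the kernel of $u$ on $\overline{\cA}$. So $\overline{\cA}$ is generated by $\dim Y$ elements.

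We have $\theta=u\Delta$, where $\Delta(y)=[D,y]\varphi^{-1}$. If $u^{pn}y$ and $u^{pn}y'$ lie in $\cA$, then
$$u^{2pn+i}[\Delta^iy,y']=[\theta^i(u^{pn}y),u^{pn}y']=0.$$
Let $\partial=[D,\cdot\,]$ on $\End(S_\beta)$. For $i<n$ we have $2pn+i<e$, so $[\partial^i\bar y,\bar y']=0$. This also holds for $i\geq n$, as $D^n$ is a scalar on $S_\beta$ and so $\partial^n=0$. By the Leibniz rule, all the operators $\partial^i\bar y$ commute. Let $B$ be the commutative graded unital algebra which they generate.

A homogeneous operator on $S_\beta$ which commutes with $D$ is a multiple of a power of $D$. The residues $j$ with $D^j\in B$ form a subgroup $n_0\Z/n\Z$ of $\Z/n\Z$, where $n_0\mid n$. So the kernel of $\partial$ on $B$ has dimension $n/n_0$. On the other hand, $\partial^{n_0}=[D^{n_0},\cdot\,]$ vanishes on $B$. Therefore $\dim Y\leq\dim B\leq n$, as claimed.

Suppose next that $p=2$ and $e'=3$. Then $W=\{\alpha,\beta,\gamma\}$ with $\gamma=\alpha+\beta$, and each of $\fs_\alpha,\fs_\beta,\fs_\gamma$ is abelian. Thus $A=\{\alpha,\gamma\}$, and any two distinct elements of $W$ are related by $\to$. So there are $x_0\in\fs_\alpha$ and $y_0\in V$ for which $\ad y_0:\fs_\alpha\to\fs_\gamma$ and $\ad x_0:\fs_\gamma\to V$ are bijective.

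Let $C$ be the commutative $\Lambda$-algebra of operators on $V$ generated by the products $(\ad x)(\ad x')$, for $x,x'\in\fs_\alpha$. Then $Cy_0=V$, so $C\cong V$ as a $\Lambda$-module. Clearly $C$ contains $F(x)|_V$ for $x\in\fs_\alpha$. Every element of $\fs_\gamma$ has the form $[x,y_0]$ with $x\in\fs_\alpha$. Since $\ad y_0$ kills $V$ and $\ad x$ kills $\fs_\alpha$, we have on $V$ that
$$F([x,y_0])=(\ad x)F(y_0)(\ad x)=(\ad x)\big(\ad(F(y_0)x)\big)\in C.$$
Hence $\cA\subseteq C\cong\Lambda^n$. As $\Lambda$ is a principal ideal ring, the claim follows in this case too.

Now choose a minimal homogeneous generating set of $\overline{\cA}$ which contains the identity. Represent $\theta$ on it by a matrix with homogeneous entries of the appropriate degrees, in which the column belonging to the identity is zero. The characteristic polynomial has zero constant term, and its coefficients have degree $0$. On multiplying it by a power of $X$, we obtain a monic polynomial
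$$Q(X)=\sum_{i=1}^{n}\sum_{j\geq0}c_{ij}u^{nj}X^i\qquad(c_{ij}\in\F)$$
of degree $n$ with $Q(\theta)=0$ on $\overline{\cA}$.

Let $w$ be the least value of $pi+nj$ with $c_{ij}\neq0$, so that $w\leq pn$, and put
$$g(X)=\sum_{pi+nj=w}c_{ij}^{1/p}X^i.$$
For $\gamma\in A$ and $x\in\fs_\gamma$, equation \eqref{theta} gives
$$0\equiv Q(\theta)F(x)\equiv u^wF(g(D)x)\pmod{u^{w+1}}$$
on $V$. So $F(g(D)x)$ vanishes on $S_\beta$. As $\gamma\to\beta$, the map $g(D)$ is not invertible on $\fs_\gamma$, which means that $g(\gamma)=0$. Thus $g$ has at least $p$ distinct non-zero roots.

If $n=1$, however, $g$ is a non-zero multiple of $X$. If $n>1$, the exponents in $g$ lie between $1$ and $n$ and are congruent modulo $n/p$, so $g=X^{i_0}g_1(X^{n/p})$ with $g_1\neq0$ of degree less than $p$. In either case $g$ has fewer than $p$ distinct non-zero roots, a contradiction.
\end{proof}

\section{Theorem \ref{powerful}: The powerful case}\label{powerfulcase}

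We first attach a Lie ring to a group with a period. The idea of using the $p$th power map to wrap up a graded Lie ring is that of Shalev and Zelmanov \cite{SZ}. We apply it to thicker sections, so that the automorphism itself is retained.

Let $P$ be a finite non-abelian $p$-group with a uniserial action and with period $e$. Let $\kappa\geq1$, and suppose that
\begin{equation}\label{long}
\gamma_3(G_{a+(2\kappa+2)e})\neq1.
\end{equation}
Let $b$ be maximal with $G_b\neq1$, and set $m=\max\{a,(\kappa+1)e\}$. By \eqref{long},
$$b\geq3a+(6\kappa+6)e\geq3m+(\kappa+3)e.$$
For $v\geq m$, put $R_v=G_v/G_{v+\kappa e}$. This group has order $p^{\kappa e}$ when $v\leq3m+3e$. Since $G_m$ centralizes every $R_v$, commutation induces biadditive maps $R_v\times R_w\to R_{v+w}$, and the Hall--Witt identity makes $\bigoplus_v R_v$ a Lie ring.

For $x\in G_v$ and $y\in G_w$ with $v,w\geq m$, the error in \eqref{HP2} lies in $G_{2v+w}\leq G_{v+w+e+\kappa e}$. When $x,y\in G_v$, the error in \eqref{HP1} lies in $G_{2v}\leq G_{v+e+\kappa e}$. So by Lemma \ref{powers}, taking $p$th powers induces $\Gamma$-equivariant surjective homomorphisms $t:R_v\to R_{v+e}$ with $[tx,y]=t[x,y]$.

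These maps are bijective within the range $m\leq v\leq3m+3e$, and we use them to identify the groups $R_v$ in this range whose indices are congruent modulo $e$. The result is a Lie ring
$$\fr=\bigoplus_{i\in\Z/e\Z}\fr_i,$$
since the axioms can be checked on representatives with $m\leq v<m+e$. The group $\Gamma$ acts on $\fr$ by graded automorphisms.

Next let $v,w\geq a$, $x\in G_v$ and $y\in G_w$. As $(p-1)v>e$, formula \eqref{HP2} gives $[x^p,y]\equiv[x,y]^p$ modulo $G_{v+w+e+1}$. By Lemma \ref{powers}, for pairs with $v+w\leq b$ the condition
\begin{equation}\label{tight}
[G_v,G_w]\not\leq G_{v+w+1}
\end{equation}
therefore depends only on $v$ and $w$ modulo $e$. By the choice of $\ell$, it holds for some pair of residues.

\begin{prop}\label{period}
Let $P$ be a finite non-abelian $p$-group which has a $p$-automorphism $\varphi$ with exactly $p$ fixed points. If $P$ has period $e$, then $G_{a+4e}$ has class at most $2$.
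\end{prop}

\begin{proof}
Otherwise we may form $\fr$ with $\kappa=1$. It is a Lie algebra of dimension $e^2$ over $\F_p$. The inclusions $G_{v+1}\leq G_v$ induce an operator $u$ of degree $-1$ on $\fr$, with $u^e=0$ and $[ux,y]=u[x,y]$. The components of $\fr/u\fr$ are the groups $G_v/G_{v+1}$. So $\fr/u\fr$ has dimension $e$, and $\fr$ is free over $\F_p[u]/(u^e)$. By \eqref{tight}, $\fr/u\fr$ is not abelian.

The map $x\mapsto[x,\varphi]$ induces homomorphisms $D:R_v\to R_{v+1}$. They commute with $u$, and also with $t$, by \eqref{HP2} and the inequality $v\geq2e$. So they define an operator $D$ of degree $1$ on $\fr$, which is bijective by Lemma \ref{cyclic} and Nakayama's lemma.

Let $x\in G_v$ and $y\in G_w$ with $v,w\geq m$, and write $x'=[x,\varphi]$ and $y'=[y,\varphi]$. Expanding $[x,y]^\varphi=[xx',yy']$ gives
$$[[x,y],\varphi]\equiv[x',y][x,y'][x',y']\pmod{G_{v+w+m}}.$$
Since $m\geq e+1$, this is \eqref{leibniz}. Now $\fr\otimes\F$ contradicts Theorem \ref{lie}.
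\end{proof}

Let $P$ be as in Theorem \ref{powerful}, and write $P^p=P_i$. In proving that $P^{p^5}$ has class at most $2$, we may suppose that $P_i$ is non-abelian and $P_i^p\neq1$. By Lemma \ref{pow} we have $[P_i:P_i^p]\leq p^{i-1}$, so $P_i^p\not\leq P_{pi}$. By Lemma \ref{sub}, $P_i$ has a period, and Proposition \ref{period} applies to it. By Lemmas \ref{powers} and \ref{pow}, the subgroup of class at most $2$ which it provides is $P^{p^5}$.

Finally, Lemma \ref{pow} gives
$$\gamma_{18}(P)\leq\gamma_3(P)^{p^{15}}=\gamma_3(P^{p^5})=1.$$
This proves Theorem \ref{powerful}.

\section{Theorem \ref{generators}: Finding a period}\label{generalcase}

We need to show that a period appears within boundedly many steps. Until it does, the associated graded Lie algebra is restricted, and this is what excludes Shalev's examples. The passage from $D$ to $D^q$ in the next proof resembles the deflation of Caranti, Mattarei and Newman \cite{CMN}.

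\begin{thm}\label{restricted}
Let $L$ be a graded Lie algebra over a field of characteristic $p$ with a basis $x_a,x_{a+1},\ldots$, where $a\geq1$ and $x_v$ has degree $v$. Suppose that $Dx_v=x_{v+1}$ defines a derivation, and that $(\ad x_v)^p$ is a multiple of $\ad x_{pv}$ for every $v$. Then $L$ is abelian.
\end{thm}

\begin{proof}
Write $[x_v,x_w]=c(v,w)x_{v+w}$, so that
\begin{equation}\label{pascal}
c(v,w)=c(v+1,w)+c(v,w+1).
\end{equation}
If $x_v$ is central, then so is $x_{v+1}$. Conversely, if $x_{v+1}$ is central, then $c(v,w)$ is independent of $w$ and equals $c(v,v)=0$. So we may suppose, for a contradiction, that no $x_v$ is central.

Fix a power $q\geq a$ of $p$ and an indeterminate $\lambda$, and put $X=D^q+\lambda\ad x_q$. Let $Q=p^jq$. By Lemma \ref{jac} i), the hypothesis and induction on $j$,
$$X^{p^j}=D^Q+z(\lambda)\ad x_Q$$
for some polynomial $z$. As $X$ commutes with its powers,
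$$0=[X,X^{p^j}]=\big(z(\lambda)(1+\lambda c(q,Q))-\lambda\big)\ad x_{Q+q}.$$
Since $x_{Q+q}$ is not central, $1+\lambda c(q,Q)$ divides $\lambda$. So $c(q,Q)=0$ and $z(\lambda)=\lambda$. Applying $X^{p^j}$ to $x_w$ now gives
$$\prod_{i=0}^{p^j-1}\big(1+\lambda c(q,w+iq)\big)=1+\lambda c(Q,w).$$
Here $j$ is arbitrary, so each residue class modulo $q$ contains at most one $w$ with $c(q,w)\neq0$.

Hence there is a least $v\geq a$ such that $c(v,w)=0$ for all large $w$, say for $w\geq w_0$. By \eqref{pascal}, $c(v',w)=0$ whenever $v'\geq v$ and $w\geq w_0$. As $x_{w_0}$ is not central, $v>a$. By \eqref{pascal} again, $c(v-1,w)$ is constant for $w\geq w_0$, and the constant is not zero. Thus $(\ad x_{v-1})^p$ does not kill $x_{w_0}$. But it is a multiple of $\ad x_{p(v-1)}$, and $p(v-1)\geq v$, a contradiction.
\end{proof}

\begin{prop}\label{early}
There is an integer $f=f(p,d)$ with the following property. If $P$ is a $d$-generated finite $p$-group of order at least $p^f$ with a uniserial action, then $P_i^p\not\leq P_{pi}$ for some $i\leq f$.
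\end{prop}

\begin{proof}
Consider pairs $(P,H)$ in which $P$ is a $d$-generated finite $p$-group, $H$ is a $p$-subgroup of $\Aut(P)$ acting uniserially, and $P_i^p\leq P_{pi}$ for all $i$. It is enough to find $f$ with $|P|<p^f$ for all such pairs, since in general we may pass to $P/P_{f+1}$.

Suppose that there is no such $f$. Our class of pairs is closed under taking the quotients $P/P_j$, and has finitely many members of each order up to isomorphism. By K\"onig's lemma we obtain, as an inverse limit, an infinite $d$-generated pro-$p$ group $P$ with a uniserial action of a countably based pro-$p$ group $H$, such that $P_i^p\leq P_{pi}$ for all $i$.

This group is not abelian. For otherwise it would have rank at most $d$, whereas $P_i/P_{pi}$ would be elementary abelian of rank $(p-1)i$. So the series $(G_v)$ is defined. If $G_w^p\not\leq G_{pw}$ for some $w$, then Lemma \ref{powers} gives $P_i^p=P_{i+e}$ for a fixed $e$ and all large $i$, which is not the case. Hence $G_v^p\leq G_{pv}$ for all $v$.

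On setting $G_v=P$ for $1\leq v<a$, we have an $N_p$-series in the sense of Lazard \cite{La}. By his theorem, $\bigoplus_vG_v/G_{v+1}$ is a restricted Lie algebra, whose $p$-map on homogeneous elements is induced by $x\mapsto x^p$.

Each $g\in\Gamma$ induces a derivation $D_g:x\mapsto[x,g]$ of degree $1$ of this algebra. Choose a sequence $g_1,g_2,\ldots$ of topological generators of $\Gamma$ which converges to $1$, and adjoin independent indeterminates $\lambda_1,\lambda_2,\ldots$ to the ground field. Then $D=\sum_i\lambda_iD_{g_i}$ is a finite sum on each component, and is a derivation. It is non-zero on each component, because $[G_v,\Gamma]=G_{v+1}$. So the algebra is abelian by Theorem \ref{restricted}, contrary to the choice of $\ell$.
\end{proof}

Now let $P$ be as in Theorem \ref{generators}. We may suppose that $|P|\geq p^f$, and choose $i\leq f$ as in Proposition \ref{early}. If $P_i$ is abelian, we are done. Otherwise $P_i$ has period $e<(p-1)f$, by Lemma \ref{sub}. By Proposition \ref{period}, the subgroup $P_{i+4e}$ has class at most $2$, and its index in $P$ is less than $p^{4pf}$. Theorem \ref{generators} follows.

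\section{Uniserial actions and lower central factors of pro-$p$ groups}\label{last}

In a general uniserial action, there need not be a single element which moves every factor $P_i/P_{i+1}$ onto the next, so Theorem \ref{lie} is not available. However, Proposition \ref{early} still bounds the period, and this allows a second compactness argument. We use the theorem \cite{Do,LG,SZ} that a pro-$p$ group $E$ is solvable if $[E:\gamma_j(E)]/p^j$ is bounded independently of $j$.

\begin{lemma}\label{lattice}
For each $p$ and $e$ there is an integer $\kappa\geq2$ with the following property. If $M$ is a Lie ring with additive group $(\Z/p^\kappa\Z)^e$, and some $p$-group of automorphisms of $M$ acts uniserially on this additive group, then $[M,M]\subseteq p^2M$.
\end{lemma}

\begin{proof}
Otherwise K\"onig's lemma yields a non-abelian Lie algebra $M\cong\Z_p^e$ over $\Z_p$ and a pro-$p$ group $H$ of automorphisms acting uniserially, with series $M=M_1>M_2>\cdots$. Every non-zero $H$-submodule is open, so $\Q_p\otimes M$ is irreducible under $H$. It is therefore perfect with zero radical, and all its derivations are inner.

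Hence $U=\exp(p^3\ad M)$ is a non-solvable open normal pro-$p$ subgroup of $\Aut(M)$. By the Campbell--Hausdorff formula, $U^{p^i}/U^{p^{i+2}}$ is isomorphic to $p^iM/p^{i+2}M$ as an $H$-module. So the sets $U_j=\exp(p^3\ad M_j)$ are normal subgroups of $UH$, with $[U_j:U_{j+1}]=p$ and $U_{j+1}=[U_j,H]U_{j+2}$. It follows that $U_j\leq\gamma_j(UH)$, and so
$$[UH:\gamma_j(UH)]\leq[UH:U]\,p^{j-1}.$$
Thus $UH$ is solvable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniserial}]
By Proposition \ref{early} and Lemma \ref{sub}, we may replace $P$ by a term $P_i$ of bounded index and suppose that $P$ is non-abelian with period $e<(p-1)f(p,d)$. Let $\kappa$ be given by Lemma \ref{lattice}. It suffices to show that \eqref{long} fails.

If it holds, we form $\fr$ as in section \ref{powerfulcase}. Its component $M=\fr_0$ is a Lie ring, represented by $R_v$, where $e\mid v$ and $m\leq v<m+e$. We have $p^jR_v=G_{v+je}/G_{v+\kappa e}$ for $j\leq\kappa$. So $M$ has additive group $(\Z/p^\kappa\Z)^e$, and $\Gamma$ acts on it uniserially. Condition \eqref{tight} holds for some pair of integers between $v$ and $v+e-1$, so $[G_v,G_v]\not\leq G_{2v+2e}$. This says that $[M,M]\not\subseteq p^2M$, contrary to the choice of $\kappa$.
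\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
For large $i$, the group $G$ acts uniserially on $P=\gamma_i(G)$ by conjugation, with $P_j=\gamma_{i+j-1}(G)$. We may suppose that $P$ is infinite and non-abelian. Then $P'$ is one of the open subgroups $P_j$, so $P$ is finitely generated. Applying Theorem \ref{uniserial} to all the quotients $P/P_j$, we find a term $P_s$ of class at most $2$. Its centre is a non-trivial $G$-invariant subgroup of $P$, and so is a term of the lower central series of $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J. L. Alperin, Automorphisms of solvable groups, \emph{Proc. Amer. Math. Soc.} 13 (1962), 175--180.

\bibitem{BKK} G. Benkart, A. I. Kostrikin and M. I. Kuznetsov, Finite-dimensional simple Lie algebras with a nonsingular derivation, \emph{J. Algebra} 171 (1995), 894--916.

\bibitem{Bl} N. Blackburn, On a special class of $p$-groups, \emph{Acta Math.} 100 (1958), 45--92.

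\bibitem{CMN} A. Caranti, S. Mattarei and M. F. Newman, Graded Lie algebras of maximal class, \emph{Trans. Amer. Math. Soc.} 349 (1997), 4021--4051.

\bibitem{Do} S. Donkin, Space groups and groups of prime-power order VIII, \emph{J. Algebra} 111 (1987), 316--342.

\bibitem{Ja0} N. Jacobson, A note on automorphisms and derivations of Lie algebras, \emph{Proc. Amer. Math. Soc.} 6 (1955), 281--283.

\bibitem{Ja} N. Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.

\bibitem{JZ1} A. Jaikin-Zapirain, On almost regular automorphisms of finite $p$-groups, \emph{Adv. Math.} 153 (2000), 391--402.

\bibitem{JZ2} A. Jaikin-Zapirain, Finite groups of bounded rank with an almost regular automorphism, \emph{Israel J. Math.} 129 (2002), 209--220.

\bibitem{Kh} E. I. Khukhro, Finite $p$-groups admitting $p$-automorphisms with few fixed points, \emph{Mat. Sb.} 184 (1993), no. 12, 53--64.

\bibitem{Ki} I. Kiming, Structure and derived length of finite $p$-groups possessing an automorphism of $p$-power order having exactly $p$ fixpoints, \emph{Math. Scand.} 62 (1988), 153--172.

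\bibitem{La} M. Lazard, Sur les groupes nilpotents et les anneaux de Lie, \emph{Ann. Sci. \'Ecole Norm. Sup.} 71 (1954), 101--190.

\bibitem{LG} C. R. Leedham-Green, Pro-$p$-groups of finite coclass, \emph{J. London Math. Soc.} 50 (1994), 43--48.

\bibitem{LM1} C. R. Leedham-Green and S. McKay, On $p$-groups of maximal class I, \emph{Quart. J. Math. Oxford} 27 (1976), 297--311.

\bibitem{LuM} A. Lubotzky and A. Mann, Powerful $p$-groups I, \emph{J. Algebra} 105 (1987), 484--505.

\bibitem{McK} S. McKay, On the structure of a special class of $p$-groups, \emph{Quart. J. Math. Oxford} 38 (1987), 489--502.

\bibitem{Sh1} A. Shalev, On almost fixed point free automorphisms, \emph{J. Algebra} 157 (1993), 271--282.

\bibitem{Sh2} A. Shalev, Simple Lie algebras and Lie algebras of maximal class, \emph{Arch. Math.} 63 (1994), 297--301.

\bibitem{SZ} A. Shalev and E. I. Zelmanov, Pro-$p$ groups of finite coclass, \emph{Math. Proc. Cambridge Philos. Soc.} 111 (1992), 417--421.

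\bibitem{She} R. T. Shepherd, \emph{$p$-groups of maximal class}, Ph.D. thesis, University of Chicago, 1970.

\end{thebibliography}

\end{document}
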